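\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[The center conjecture by counting roots]{A short proof that the
$K(\pi,1)$-conjecture implies the center conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jankiewicz and Schreve showed that an Artin group with no spherical factor has
trivial center once it satisfies the $K(\pi,1)$-conjecture. We give a short,
elementary proof, which replaces mapping class groups by a count of roots and
treats all Coxeter labels at once.
\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a finite set, with a label $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$
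for each pair of distinct $s,t\in S$. These data define the \emph{Artin group}
\[
A=\langle S\mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}
\text{ whenever } m_{st}<\infty\rangle ,
\]
and adding the relations $s^2=1$ gives the \emph{Coxeter group} $W$. The kernel
$P$ of $A\to W$ is the \emph{pure Artin group}. For $T\subseteq S$ we write
$A_T\le A$ and $W_T\le W$ for the subgroups generated by $T$, and we call $T$
\emph{spherical} when $W_T$ is finite. The \emph{Coxeter diagram} has vertex
set $S$, and its edges are the pairs with $m_{st}\ge 3$. A \emph{spherical
factor} of $A$ is a subgroup $A_C$, where $C$ is spherical and is the vertex
set of a connected component of the diagram. Each spherical factor contributes
a copy of $\Z$ to the center $Z(A)$ \cite{BS72,Del72}, and the following
conjecture says that nothing else contributes.

\begin{conj}[The center conjecture]
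If $A$ has no spherical factor, then $Z(A)=\{1\}$.
\end{conj}

Among the cases proved directly are the groups of FC type and of dimension two
(see \cite{GP12}), the Euclidean groups \cite{MS17}, and large classes of
groups with some label equal to $\infty$ \cite{CMW19,JM24}.

A second conjecture concerns the complement $\mathcal H(W)$ of the complexified
reflection arrangement of $W$, whose quotient $\mathcal H(W)/W$ has fundamental
group $A$. We refer to \cite{Par14} for the construction.

\begin{conj}[The $K(\pi,1)$-conjecture]
The space $\mathcal H(W)/W$ is aspherical.
\end{conj}

Our aim is a simpler proof of the theorem that links the two.

\begin{thm}[{Jankiewicz--Schreve \cite[Thm 3]{JS23}}]\label{thm:main}
If $A$ has no spherical factor and $\mathcal H(W)/W$ is aspherical, then
$Z(A)=\{1\}$.
\end{thm}

A recent preprint \cite{Ope26} presents a proof of the $K(\pi,1)$-conjecture
for all Artin groups, and deduces the center conjecture by quoting
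Theorem~\ref{thm:main}. Nothing below depends on that preprint.

Jankiewicz and Schreve also prove Theorem~\ref{thm:main} under the weaker
hypothesis that the cohomological dimension $\cd A$ equals $|T|$ for some
spherical $T$ \cite[Thm 12]{JS23}. We obtain both versions from a statement
with no hypothesis on dimension: if $A$ has no spherical factor, then
$\Z^{|T|}\times Z(A)$ embeds in $A$ for every spherical $T$
(Theorem~\ref{thm:general}). The following is another immediate consequence.

\begin{cor}
Suppose that $A$ has no spherical factor, and that for some spherical $T$ it
has no subgroup isomorphic to $\Z^{|T|+1}$. Then every central element of $A$
has finite order.
\end{cor}

The proof in \cite{JS23} uses a dimension count to push a power of a central
element into $A_T$. Most of the work lies in showing that no nontrivial element
of $A_T$ is central in $A$. For finite labels, this is done by mapping $A$ to
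an Artin group with labels $2$ and $3$ and then to a mapping class group
\cite{CP01}, identifying the images of certain central elements of $A_T$ as
multitwists, and applying Koberda's theorem on powers of Dehn twists
\cite{Kob12}. Infinite labels require a separate induction over amalgamated
products, which uses the fact that spherical Artin groups are duality groups.

We keep the idea of a dimension count, but apply it to a free abelian subgroup
of $A_T$. None of the tools just listed is then needed, and neither is the
description of the centers of spherical Artin groups. Our ingredients are
classical. The abelian subgroup is a variant of the standard abelian subgroups
of Davis and Huang \cite[\S2]{DH17}, who computed their ranks in the
abelianization of $P$. The root count of Section~\ref{sec:rep} is an explicit
form of that abelianization, which goes back to Tits \cite{Tit66}; see also
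\cite{Dig}. What we add is the observation that the same count separates the
abelian subgroup from the center, because the roots counted by a central
element span a $W$-invariant subspace.

\section{Representations of Artin groups by permutations}\label{sec:rep}
Let $V$ be the real vector space with basis $\{\alpha_s\}_{s\in S}$, and for
$U\subseteq S$ let $V_U$ be the span of $\{\alpha_u\}_{u\in U}$. The
\emph{geometric representation} \cite[Ch.~V, \S4]{Bou68} is the linear action
of $W$ on $V$ given by
\begin{equation}\label{eq:geom}
s\alpha_s=-\alpha_s,\qquad
s\alpha_t=\alpha_t+2\cos(\pi/m_{st})\,\alpha_s\quad (t\neq s),
\end{equation}
where $\pi/\infty=0$. The group $A$ acts on $V$ through $W$. We equip this
action with an integer counter, in the same way that one constructs the action
of $W$ on signed reflections \cite[Ch.~IV, \S1.4]{Bou68}.

\begin{prop}\label{prop:action}
There is an action of $A$ on the set $V\times\Z$ in which $s\in S$ acts by
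\[
s(v,k)=\begin{cases}
(sv,\,k+1)&\text{if } v=\alpha_s,\\
(sv,\,k)&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
These maps are bijections, so it suffices to check the Artin relations. A
composite $s_m\cdots s_2s_1$ applied to $(v,k)$ raises the counter at the $j$th
step exactly when $s_{j-1}\cdots s_1v=\alpha_{s_j}$. In total it therefore adds
to $k$ the number of occurrences of $v$ in the list
\begin{equation}\label{eq:list}
\alpha_{s_1},\quad s_1\alpha_{s_2},\quad s_1s_2\alpha_{s_3},\quad\dots,\quad
s_1\cdots s_{m-1}\alpha_{s_m}.
\end{equation}
Let $m=m_{st}<\infty$. The two alternating words of length $m$ in $s,t$ agree
on $V$, so we only need their lists to agree up to order.

Put $\zeta=e^{i\pi/m}$, and identify the plane $V_{\{s,t\}}$ with $\mathbb C$
by $\alpha_s=1$ and $\alpha_t=\zeta^{m-1}=-\zeta^{-1}$. By \eqref{eq:geom} we
have $s\alpha_t=\zeta$ and $t\alpha_s=\zeta^{m-2}$, and $st$ acts on this plane
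as multiplication by $\zeta^2$. So the list \eqref{eq:list} is
$1,\zeta,\dots,\zeta^{m-1}$ when $s_1=s$, and it is
$\zeta^{m-1},\dots,\zeta,1$ when $s_1=t$. See Figure~\ref{fig:roots}.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.9]
\draw[densely dotted] (0:1) arc (0:135:1);
\draw[->,thick] (0,0) -- (0:1) node[right] {$\alpha_s=tst\alpha_s$};
\draw[->] (0,0) -- (45:1) node[above right] {$s\alpha_t=ts\alpha_t$};
\draw[->] (0,0) -- (90:1) node[above] {$st\alpha_s=t\alpha_s$};
\draw[->,thick] (0,0) -- (135:1) node[above left] {$sts\alpha_t=\alpha_t$};
\end{tikzpicture}
\caption{For $m_{st}=4$, both sides of the Artin relation count the same four
vectors.}\label{fig:roots}
\end{figure}

The action commutes with translation of the counter. Hence each $g\in A$ has a
function $h_g\colon V\to\Z$ such that $g(v,k)=(gv,\,k+h_g(v))$, and
\begin{equation}\label{eq:cocycle}
h_{fg}(v)=h_f(gv)+h_g(v)\qquad\text{for all } f,g\in A.
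\end{equation}
For a pure braid, the values of this function on the roots are the linking
numbers of pairs of strands, although we do not use this interpretation.

\begin{lem}\label{lem:count}
Let $p,q\in P$ and $U\subseteq S$.
\begin{enumerate}[label=(\alph*)]
\item We have $h_{pq}=h_p+h_q$.
\item If $p\in A_U$, then $h_p$ vanishes outside $V_U$.
\item If $p\in Z(A)$, then $h_p$ is $W$-invariant.
\end{enumerate}
\end{lem}

\begin{proof}
Since $P$ acts trivially on $V$, part (a) follows from \eqref{eq:cocycle}. For
(b), each $u\in U$ preserves $V_U$ by \eqref{eq:geom}, and $\alpha_u\in V_U$.
So $u$ permutes $(V\setminus V_U)\times\Z$ without changing the counter, and
hence so does every element of $A_U$. For (c), apply \eqref{eq:cocycle} to both
sides of $pg=gp$ to get $h_p(gv)+h_g(v)=h_g(v)+h_p(v)$ for all $g\in A$ and
$v\in V$.
\end{proof}

\section{The main theorem}
We use three textbook facts about a spherical subset $U$
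\cite[\S\S2.3--2.4 and Thm 3.3.1]{BB05}. The pair $(W_U,U)$ is a Coxeter
system. It has a unique longest element $w_U$, which satisfies $w_U^2=1$ and
$w_UUw_U=U$. Any two reduced words for the same element of $W_U$ are related by
Artin relations. In particular, all reduced words for $w_U$ spell the same
element $\Delta_U\in A_U$, and $\Delta_U^2\in P$. The first assertion of the
next lemma is classical \cite{BS72,Del72}, and we include the usual argument.

\begin{lem}\label{lem:delta}
If $U$ is spherical, then $\Delta_U^2$ is central in $A_U$, and
$h_{\Delta_U^2}(\alpha_u)>0$ for every $u\in U$.
\end{lem}

\begin{proof}
Let $u\in U$ and $u'=w_Uuw_U\in U$. The element $w_Uu=u'w_U$ has length one
less than $w_U$. If $x\in A_U$ is spelled by a reduced word for it, then
$\Delta_U=xu=u'x$. Thus $\Delta_Uu=u'xu=u'\Delta_U$. Since $u''=u$, it follows
that $\Delta_U^2$ commutes with $u$.

Moreover, $\Delta_U^2=\Delta_Uxu$ is spelled by a positive word ending in $u$.
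When this word is applied to $(\alpha_u,0)$, the first step raises the counter
and no later step lowers it.
\end{proof}

\begin{thm}\label{thm:general}
Let $A$ be an Artin group with no spherical factor, and let $T\subseteq S$ be
spherical. Then $\Z^{|T|}\times Z(A)$ embeds in $A$. In particular, if
$\cd A\le|T|$, then $Z(A)=\{1\}$.
\end{thm}

\begin{proof}
Write $T=\{t_1,\dots,t_n\}$, and put $T_i=\{t_1,\dots,t_i\}$ and
$z_i=\Delta_{T_i}^2\in P\cap A_{T_i}$. The sets $T_i$ are nested, so the $z_i$
commute by Lemma~\ref{lem:delta}. We obtain a homomorphism
\[
\Z^n\times Z(A)\to A,\qquad
(k_1,\dots,k_n,c)\mapsto z_1^{k_1}\cdots z_n^{k_n}c .
\]
If it is not injective, then some element $y=z_1^{k_1}\cdots z_j^{k_j}$ with
$k_j\neq0$ is central in $A$. Let $E$ be the linear span of
$\{v\in V: h_y(v)\neq 0\}$. By Lemma~\ref{lem:count}(b,c), $E$ is contained in
$V_T$ and is $W$-invariant. Since $\alpha_{t_j}\notin V_{T_i}$ for $i<j$,
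Lemma~\ref{lem:count}(a,b) and Lemma~\ref{lem:delta} give
\[
h_y(\alpha_{t_j})=k_j\,h_{z_j}(\alpha_{t_j})\neq0 ,
\]
so $\alpha_{t_j}\in E$. Now if $\alpha_t\in E$ and $m_{st}\ge3$, then $E$
contains $s\alpha_t-\alpha_t$, which is a nonzero multiple of $\alpha_s$ by
\eqref{eq:geom}. Hence $\alpha_s\in E\subseteq V_T$ for every $s$ in the
component $C$ of the Coxeter diagram that contains $t_j$. This means that
$C\subseteq T$, so $A_C$ is a spherical factor, contrary to hypothesis. The
homomorphism is therefore injective.

For the last assertion, recall that a group of finite cohomological dimension
is torsion-free, that $\cd$ does not increase on passing to a subgroup, and
that $\cd\Z^{n+1}=n+1$ \cite[Ch.~VIII, \S2]{Bro82}. If $\cd A\le n$ and
$Z(A)\neq\{1\}$, then $Z(A)$ contains $\Z$. So $A$ contains $\Z^{n+1}$, which
is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
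Choose a spherical subset $T$ of largest cardinality. The space
$\mathcal H(W)/W$ is homotopy equivalent to the Salvetti complex, a CW complex
with one cell of dimension $|U|$ for each spherical $U\subseteq S$
\cite{Sal94,CD95} (see also \cite{Par14}). If it is aspherical, then $A$ has a
classifying space of dimension $|T|$. Thus $\cd A\le|T|$, and
Theorem~\ref{thm:general} applies.
\end{proof}

\end{document}
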